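# Generic bidirectional typing with η-laws and definitional proof irrelevance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felicissimo proved that bidirectional typing is sound, complete and, under normalization, decidable for a general class of dependent type theories. In that class conversion is untyped rewriting, which leaves out η-laws and definitional proof irrelevance. We prove these three results for a general class of theories with typed conversion and user-declared extensionality rules, covering η for functions, pairs and the unit type, strict propositions, and Coquand-style universes. The key step is a theory-independent inversion theorem, for constructors and for neutral terms, which needs no normalization hypothesis. It is proved by gluing the syntax to a model of closure operators. It also yields the completeness of a generic type-directed equality checker.

## 1 Introduction

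Proof assistants identify more terms than computation does. Typical examples are the following *extensionality rules*, for functions, for the unit type and for proofs of a strict proposition:

$$
\frac{\Gamma,x:A\vdash f\,x\equiv g\,x:B}{\Gamma\vdash f\equiv g:\Pi x{:}A.B}
\qquad
\frac{\Gamma\vdash s:\mathbf 1\quad \Gamma\vdash t:\mathbf 1}{\Gamma\vdash s\equiv t:\mathbf 1}
\qquad
\frac{\Gamma\vdash p:\mathsf{Prf}(P)\quad \Gamma\vdash q:\mathsf{Prf}(P)}{\Gamma\vdash p\equiv q:\mathsf{Prf}(P)}
$$

These rules are directed by types. Whether two variables are equal cannot be seen by looking at the variables.

**Generic bidirectional typing.** Felicissimo [8] defined a class of theories, given by schematic typing rules and rewrite rules, and proved soundness, annotability and decidability of bidirectional typing for the whole class. The rules above are outside it, and he singles them out as the main direction left open. Slattery and Sterling [16] still record this gap in 2026. The generic equality checker of Bauer and Petković Komel [4] accepts extensionality rules, but is only proved sound.

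The obstacle is a circularity. To recover omitted arguments from a type, one needs type formers to be injective. In [8] this follows from confluence of untyped rewriting. With extensionality rules, conversion depends on typing, so reduction can be used only after proving subject reduction, which itself needs injectivity. So far this circle has been broken for particular theories, by logical relations [2] and recently by domain theory [5].

**Our contribution.** We add extensionality rules to the framework and prove the following.

**Main theorem.** *Let $\mathbb T$ be a well-typed theory, in the sense of Sections 2 and 3.*

1. *Rigid constructors are injective and disjoint. At a non-extensional sort, convertible head-normal terms have the same spine (Theorem 4.6).*
2. *Bidirectional elaboration is sound, its output is unique up to conversion, and every well-typed term can be annotated so as to elaborate (Theorem 5.5, Lemma 5.6, Theorem 5.7).*
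3. *If $\mathbb T$ is valid and η-normalizing, then conversion and bidirectional typing are decidable (Theorems 5.3 and 5.8).*

Validity corresponds to the condition of the same name in [8], and is checked rule by rule using (1). A theory is η-normalizing as soon as its rewriting is weakly normalizing and its extensionality rules pass a syntactic test (Proposition 5.2). All the usual rules pass it.

The statement differs from that of [8] in one more way. Our declarative system has fully annotated terms and typed conversion, and the bidirectional system elaborates unannotated terms into it. This is a second direction proposed in [8]. It also means that the theorem of [8] is not literally a special case of ours; Section 7 lists the differences.

**Plan of the paper.** Section 2 defines the theories and Section 3 their declarative system. Section 4 proves inversion. Section 5 treats matching, conversion checking and bidirectional typing. Section 6 gives examples, Section 7 discusses related work, and Section 8 concludes.

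## 2 A general definition of type theories with extensionality rules

### 2.1 Raw syntax

Operations $o$ are either *constructors* $c$ or *destructors* $d$, and each has a binding arity. Terms and contexts are

$$t,T ::= x\{t_1,\dots,t_k\}\mid o(\mathbf t)\qquad\qquad \Gamma,\Theta,\Xi,\Phi,\Psi::=\cdot\mid\Gamma,x\{\Delta\}:T,$$

where $\mathbf t$ is a list of abstractions $\vec y.t$. The context $\Delta$ is *first-order*: its entries take no arguments, and are written $y:T$. Entries that take arguments are the metavariables of [8]. Abstractions bind only first-order variables.

A list $\mathbf v$ with one abstraction per entry of $\Theta$ is a substitution. In $t[\mathbf v]$, the term $x\{\vec u\}$ is replaced by the body of $v_x$ instantiated with $\vec u[\mathbf v]$. We write $\mathsf{id}$ for the identity substitution. A *classifier* $K$ is a term or the token $\mathsf{sort}$.

**Patterns.** A *pattern over $\Theta$* is a term $o(\mathbf q)$ in which each argument is one of:

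- a *binding occurrence* $\vec y.x\{\vec y\}$ of an entry $x$ of $\Theta$;
- a *forced* argument $\lfloor\vec y.t\rfloor$, with $t$ any term over $\Theta$ (an inaccessible pattern, as in [10]);
- if the argument binds no variable, a term $c(\mathbf q')$ whose arguments are again of these three kinds.

Each entry of $\Theta$ must have exactly one binding occurrence. The root and the constructors of the third kind are the *nodes*. Dropping the marks $\lfloor\ \rfloor$ turns a pattern into a term.

A term $t$ *matches $P$ with $\mathbf v$* if it has the same symbols as $P$ at all nodes, and $\mathbf v$ lists its arguments at the binding occurrences. Forced arguments are ignored. Two patterns *clash* if they have different symbols at a position that is a node of both.

### 2.2 Theories

A *theory* is a finite list of entries, each using only symbols declared before it. The first three kinds declare an operation $o$, with an argument context $\Xi_o$ and a result $K_o$. They are those of [8], except that all arguments are kept in the core syntax. A *sort pattern* is a pattern whose root is a sort symbol.

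1. A **sort rule** $c(\Xi):\mathsf{sort}$. Here $\Xi_c=\Xi$ and $K_c=\mathsf{sort}$. Sort symbols count as constructors.
2. A **constructor rule** $c(\Phi;\Psi;\mathbf i/\Phi'):P$, where $P$ is a sort pattern over $\Phi.\Phi'$ and $\mathbf i$ instantiates the indices $\Phi'$. Here $\Xi_c=\Phi.\Psi$ and $K_c=P[\mathsf{id},\mathbf i]$.
3. A **destructor rule** $d(\Phi;z:P;\Psi):U$, where $P$ is a sort pattern over $\Phi$ and $z$ is the *principal argument*. Here $\Xi_d=(\Phi,z:P).\Psi$ and $K_d=U$.
4. A **rewrite rule** $L\longmapsto R$ over $\Theta$, where $L$ is a pattern over $\Theta$ whose root is a destructor.
5. An **extensionality rule** $(\Phi;P;d_1,\dots,d_n)$ with $n\ge0$. Here $P$ is a sort pattern over $\Phi$, and each $d_i$ is declared as $d_i(\Phi;z:P;\Delta_i):U_i$, with $\Delta_i$ first-order and not mentioning $z$. We call $P$ an *extensional pattern* and the $d_i$ *projections*.
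6. A **projection rule** $L\longmapsto R$ with $L=d(\mathbf p,c(\mathsf{id}),\vec x)$, over $\Theta=\Xi_c.\Delta[\mathbf p]$. Here $d(\Phi;z:P;\Delta):U$ is a projection, whose extensionality rule may come later, and $\vec x$ are the variables of $\Delta$.

In (2) and (3), the arguments in $\Phi$ are the ones that users omit.

A constructor is *rigid* if it is a sort symbol, or if the pattern in its rule clashes with every extensional pattern. We impose two syntactic conditions.

- **(T1)** Distinct extensionality rules have clashing patterns, and distinct rewrite rules have clashing left-hand sides. No rewrite rule has a projection as its root. There is at most one projection rule for each pair $(d,c)$.
- **(T2)** In the patterns of entries (2)–(5), every constructor that is a node is rigid.

Without extensionality rules, every constructor is rigid.

**Example 2.1.** Abbreviate $x.B\{x\}$ as $B$, and let $\Phi=(A:\mathsf{Ty},\,B\{x:\mathsf{Tm}(A)\}:\mathsf{Ty})$. The theory $\mathbb T_\Pi$ has sorts $\mathsf{Ty}$ and $\mathsf{Tm}(A:\mathsf{Ty})$, and the entries

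$$
\begin{gathered}
\Pi(\cdot;\Phi):\mathsf{Ty}\qquad
\lambda(\Phi;\,t\{x:\mathsf{Tm}(A)\}:\mathsf{Tm}(B\{x\})):\mathsf{Tm}(\Pi(A,B))\\
@(\Phi;\,z:\mathsf{Tm}(\Pi(A,B));\,x:\mathsf{Tm}(A)):\mathsf{Tm}(B\{x\})\\
@(A,B,\lambda(A,B,t),x)\longmapsto t\{x\}\qquad (\Phi;\ \mathsf{Tm}(\Pi(A,B));\ @).
\end{gathered}
$$

The last two entries are β and η. The constructor $\Pi$ is rigid and $\lambda$ is not.

### 2.3 Rewriting

The relation $\longrightarrow$ is the closure, under all argument positions, of two kinds of steps:

- $t\longrightarrow R[\mathbf v]$, if $t$ matches the left-hand side of a rewrite rule with $\mathbf v$;
- $d(\mathbf p',c(\mathbf v),\vec u)\longrightarrow R[\mathbf v,\vec u]$, for a projection rule.

A term is *normal* if no step applies. The *head-normal* terms over a first-order context are defined inductively:

- variables, and terms headed by a constructor;
- $d(\mathbf p,t,\vec u)$ with $d$ a projection, if $t$ is head-normal and no projection rule applies at the root;
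- $t=d(\mathbf v)$ with $d$ another destructor, if each rewrite rule $L$ for $d$ has a non-root node $c$ such that $t$ agrees with $L$ at the nodes above it, while the subterm of $t$ at that position is head-normal and not headed by $c$.

Normal terms are head-normal, by induction: in the last case take a topmost node at which matching fails.

## 3 Declarative type system

### 3.1 Declarative typing rules

The judgments are $\Gamma\vdash$, $\ \Gamma\vdash t:K$ and $\Gamma\vdash s\equiv t:K$. If $\Xi$ has entries $x_i\{\Delta_i\}:T_i$, we use two abbreviations:

- $\Gamma\vdash\mathbf v:\Xi$ stands for $\Gamma\vdash$ and all $\Gamma.\Delta_i[\mathbf v]\vdash v_i:T_i[\mathbf v]$;
- $\Gamma\vdash\mathbf v\equiv\mathbf w:\Xi$ stands for $\Gamma\vdash$ and all $\Gamma.\Delta_i[\mathbf v]\vdash v_i\equiv w_i:T_i[\mathbf v]$.

The empty context is well formed, and $\Gamma.\Delta\vdash T:\mathsf{sort}$ gives $\Gamma,x\{\Delta\}:T\vdash$. The main rules are:

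$$
\frac{x\{\Delta\}:T\in\Gamma\quad\Gamma\vdash\vec u:\Delta}{\Gamma\vdash x\{\vec u\}:T[\vec u]}\,\text{Var}
\qquad
\frac{\Gamma\vdash\mathbf v:\Xi_o\quad\Gamma\vdash K_o[\mathbf v]:\mathsf{sort}}{\Gamma\vdash o(\mathbf v):K_o[\mathbf v]}\,\text{Op}
$$

$$
\frac{\Gamma\vdash t:T\quad\Gamma\vdash T\equiv U:\mathsf{sort}}{\Gamma\vdash t:U}\,\text{Conv}
\qquad
\frac{\Gamma\vdash\mathbf v:\Theta}{\Gamma\vdash L[\mathbf v]\equiv R[\mathbf v]:K_d[\mathbf q[\mathbf v]]}\,\text{Rew}
$$

$$
\frac{\begin{gathered}\Gamma\vdash\mathbf p:\Phi\qquad\Gamma\vdash s:P[\mathbf p]\qquad\Gamma\vdash t:P[\mathbf p]\\
\Gamma.\Delta_i[\mathbf p]\vdash d_i(\mathbf p,s,\vec x)\equiv d_i(\mathbf p,t,\vec x):U_i[\mathbf p,s,\vec x]\quad(1\le i\le n)\end{gathered}}{\Gamma\vdash s\equiv t:P[\mathbf p]}\,\text{Ext}
$$

There is one rule Rew for each rewrite or projection rule $L=d(\mathbf q)\longmapsto R$, and one rule Ext for each extensionality rule. The second premise of Op is absent for sort symbols. It is redundant in general, and is there for the annotability proof, as in [8].

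Finally, $\equiv$ is reflexive on well-typed terms, symmetric, transitive and closed under Conv. It has congruence rules for Var and Op, whose premises say that both argument lists are well typed and convertible. We drop the classifier of an equation when it does not matter.

### 3.2 Valid theories

A pattern $P$ over $\Theta$ is *well typed* if $\Theta\vdash P:K$ for some $K$ and the following holds. Suppose the binding occurrence of $x\{\Delta\}:T$ is an argument of the node $o(\mathbf q)$, and $\Xi_o$ declares that argument with context $\Delta'$ and sort $T'$. Then $\Delta'[\mathbf q]\equiv\Delta$ entry by entry, and $\Theta.\Delta\vdash T'[\mathbf q]\equiv T$.

A theory is *well typed* if, for each entry, its pattern (if any) is well typed and the following judgments hold, all using only the preceding entries.

| Entry | Judgments |
|---|---|
| sort rule | $\Xi\vdash$ |
| constructor rule | $\Phi.\Psi\vdash\mathsf{id},\mathbf i:\Phi.\Phi'$ |
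| destructor rule | $\Xi_d\vdash U:\mathsf{sort}$ |
| rewrite rule, $L=d(\mathbf q)$ | $\Theta\vdash R:K_d[\mathbf q]$ |
| projection rule, $L=d(\mathbf q)$ | $\Xi_c\vdash\mathbf p:\Phi$, $\ \Xi_c\vdash K_c\equiv P[\mathbf p]$, $\ \Theta\vdash R:K_d[\mathbf q]$ |

All theories are assumed well typed from now on.

A pattern $P$ over $\Theta$ is *tight* if, whenever a well-typed term $t$ in a first-order context $\Gamma$ matches $P$ with $\mathbf v$, we have $\Gamma\vdash\mathbf v:\Theta$ and $\Gamma\vdash t\equiv P[\mathbf v]$. A theory is *valid* if:

- **(V1)** the patterns of entries (2)–(5) are tight;
- **(V2)** for each $i$, the typing premises of Ext and its first $i-1$ equations imply $\Gamma.\Delta_i[\mathbf p]\vdash U_i[\mathbf p,s,\vec x]\equiv U_i[\mathbf p,t,\vec x]$.

Condition (V1) takes the place of type preservation in [8]. Condition (V2) says that the projections are listed in dependency order.

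### 3.3 Metatheory

The following facts are standard for systems of this form; compare [12].

**Proposition 3.1 (Structural properties).** *In a well-typed theory, and in each of its prefixes:*

1. *weakening, substitution and conversion of first-order context entries are admissible;*
2. *if $\Theta\vdash t:K$ and $\mathbf v,\mathbf w$ are convertible lists typed by $\Theta$, then $t[\mathbf v]\equiv t[\mathbf w]$ (functionality);*
3. *the context, sort and terms of a derivable judgment are well typed, and the second premise of Op can be dropped;*
4. *if $\Gamma\vdash o(\mathbf v):K$ then $\Gamma\vdash\mathbf v:\Xi_o$ and $K$ is $K_o[\mathbf v]$ up to conversion, and likewise for variables. Hence classifiers are unique up to conversion.*

*Proof.* Each item is an induction on derivations. After weakening, prove substitution and functionality for a first-order suffix of the context. Then prove them in general, using the first-order versions in the cases for variables. In functionality, the two instances of a binder context are convertible by the induction hypothesis for its well-formedness derivation. Context conversion is substitution of the identity. For (3), the cases Op and Rew substitute into the judgments of Section 3.2, the congruence cases use (2), and Ext has the required typings as premises. For (4), a typing derivation is an instance of Var or Op followed by instances of Conv. ∎

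**Lemma 3.2.** *Let $P$ be a well-typed pattern over $\Theta$, let $\Gamma\vdash\mathbf v:\Theta$, and let $t$ match $P$ with $\mathbf v'$. If at each node the argument lists of $P[\mathbf v]$ and $t$ are convertible, then $\Gamma\vdash\mathbf v\equiv\mathbf v':\Theta$.*

*Proof.* Let $x\{\Delta\}:T$ be bound under the node $o(\mathbf q)$. The hypothesis gives $v_x\equiv v'_x$ in context $\Gamma.\Delta'[\mathbf q][\mathbf v]$ at sort $T'[\mathbf q][\mathbf v]$. Since $P$ is well typed, these are convertible to $\Gamma.\Delta[\mathbf v]$ and $T[\mathbf v]$. ∎

## 4 Definitional inversion

Fix a well-formed first-order context $\Gamma_0$. We build a model in which a value records the conversion class of the arguments of its head symbol. Convertible terms have equal values, so inversion can be read off. Sorts act as closure operators. At an extensional sort, the closure forgets everything except the projections, by raising it to $\top$. This section uses neither validity nor normalization.

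### 4.1 The model

**Spines.** Let $\mathrm{Tm}$ be the set of raw terms over $\Gamma_0$. Choose a representative $\bar t$ in each conversion class, an ill-typed term being alone in its class. Choose also a representative in each class of lists $\Gamma_0\vdash\mathbf v:\Xi_o$. The set $H$ of *spines* is given by

$$h::=x\mid o\langle\mathbf v\rangle\mid h.d\langle\vec u\rangle ,$$

where $x$ is in $\Gamma_0$, $d$ is a projection and $o$ is not. Here $\langle\mathbf v\rangle$ is the class of a well-typed list, and $\langle\vec u\rangle$ is the tuple of classes of the $u_j$. The spine of a well-typed term is defined by

$$\mathrm{sp}(x)=x,\qquad \mathrm{sp}(o(\mathbf v))=o\langle\mathbf v\rangle,\qquad \mathrm{sp}(d(\mathbf p,t,\vec u))=\mathrm{sp}(t).d\langle\vec u\rangle .$$

**The domain.** An equation built from constants, products and spaces of Scott-continuous functions has a solution among complete lattices, by the inverse limit construction [17]. Take a complete lattice

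$$D\;\cong\;\mathcal P(H)\times\prod_{(o,i)}D_{k(o,i)}\times\prod_{d\text{ projection}}D_{k(d)},$$

where $D_k$ is the lattice of maps $\mathrm{Tm}^k\times D^k\to D$ that are continuous in $D^k$, so $D_0=D$. The number $k(o,i)$ counts the variables bound by the $i$-th argument of $o$, and $k(d)$ is the length of the context $\Delta$ of $d$. The components of $a\in D$ are its set of *heads*, its *argument components*, and its *projection components* $a.d$.

**Environments.** An environment $\rho$ consists of a raw substitution $\rho^s$ into $\Gamma_0$, and of a value $\rho_x\in D_k$ for each variable $x$ with $k$ arguments. Given functions $I_o$ from environments for $\Xi_o$ to $D$, put

$$[\![x\{\vec u\}]\!]\rho=\rho_x(\vec u[\rho^s],[\![\vec u]\!]\rho),\qquad [\![o(\mathbf v)]\!]\rho=I_o(\mathbf v\cdot\rho).$$

The environment $\mathbf v\cdot\rho$ has syntactic part $\mathbf v[\rho^s]$, and its $i$-th value is $(\vec u,\vec a)\mapsto[\![v_i]\!](\rho,\vec u,\vec a)$. Structural induction, first for first-order substitutions and then in general, gives for all raw terms

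$$[\![t[\mathbf v]]\!]\rho=[\![t]\!](\rho,\mathbf v\cdot\rho).\tag{1}$$

We now define the $I_o$ together with elements ${\uparrow}h\in D$ and continuous maps $C(S,t):D\to D$, for $S\in D$ and $t\in\mathrm{Tm}$.

**Coercion.** Let $\Delta=(y_j:T_j)_j$ be first-order. The *coercion* of $\vec a$ along $\Delta$ over $(\rho,\vec u)$ is the tuple $\vec b$ with

$$b_j=C\big([\![T_j]\!](\rho,\vec u_{<j},\vec b_{<j}),\,u_j\big)(a_j).$$

The pair $(\vec u,\vec a)$ is an *input for $\Delta$ over $\rho$* if $\Gamma_0\vdash\vec u:\Delta[\rho^s]$ and $\vec a$ is its own coercion.

If $\Gamma_0\vdash\rho^s:\Xi_o$, the environment $\nu=N\rho$ is defined as follows. Its syntactic part is the representative of $\rho^s$. Its values are defined from left to right. If $\Gamma_0\vdash\vec u:\Delta_i[\nu^s]$, then $\nu_i(\vec u,\vec a)=\rho_i(\bar{\vec u},\vec b)$, where $\vec b$ is the coercion of $\vec a$ along $\Delta_i$ over $(\nu_{<i},\bar{\vec u})$. Otherwise $\nu_i(\vec u,\vec a)=\bot$. Note that $N$ does not change values of arity zero.

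We write $[o,\nu]$ for the element with the single head $o\langle\nu^s\rangle$, with $(o,i)$-components $\nu_i$, and with all other components $\bot$.

**Fitting.** Let $P$ be a pattern over $\Theta$. For $a\in D$, following argument components along the nodes of $P$ gives an element $a|_q$ at each node $q$, and a value at each binding occurrence.

- $a$ *fits $P$ at $\mathbf v$* if $\Gamma_0\vdash\mathbf v:\Theta$ and, for each node $o(\mathbf q)$ at position $q$, the spine $o\langle\mathbf q[\mathbf v]\rangle$ is a head of $a|_q$. Then $a/_{\mathbf v}P$ is the environment with syntactic part $\mathbf v$ and with the values found at the binding occurrences.
- $a$ *refutes $P$* if, for some node $o$ at position $q$, the element $a|_q$ has a head not of the form $o\langle\dots\rangle$.

**Neutral values.** The element ${\uparrow}h$ has the single head $h$, argument components $\bot$, and $({\uparrow}h).d(\vec u,\vec a)={\uparrow}(h.d\langle\vec u\rangle)$.

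**Operations.** Put $I_o(\rho)=\bot$ if $\rho^s$ is not typed by $\Xi_o$. Otherwise, with $\nu=N\rho$,

$$I_o(\rho)=C\big([\![K_o]\!]\nu,\ o(\nu^s)\big)\big(B_o(\nu)\big),$$

where the map $C(\dots)$ is omitted for sort symbols. The element $B_o(\nu)$ is defined by cases.

- For a constructor, $B_c(\nu)$ is $[c,\nu]$ with the following projection components. If $(d,c)$ has a projection rule with right-hand side $R$, then $B_c(\nu).d(\vec u,\vec a)=[\![R]\!](\nu,\vec u,\vec a)$. Otherwise it is ${\uparrow}(c\langle\nu^s\rangle.d\langle\vec u\rangle)$.
- For a projection, $B_d(\pi,(t,a),(\vec u,\vec b))=a.d(\bar{\vec u},\vec b)$.
- For another destructor, $B_d(\nu)$ is the join of all $[\![R]\!]([d,\nu]/_{\mathbf v}L)$ such that $L\longmapsto R$ is a rule for $d$ and $[d,\nu]$ fits $L$ at $\mathbf v$. If $[d,\nu]$ refutes all rules for $d$, we also join ${\uparrow}d\langle\nu^s\rangle$.

**Closures.** Put

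$$C(S,t)(a)=\bigsqcup_m F^m(a),\qquad F(a)=a\sqcup\bigsqcup G_{\pi}(a).$$

The inner join ranges over the extensionality rules $(\Phi;P;\vec d\,)$ and the $\mathbf v$ such that $S$ fits $P$ at $\mathbf v$, with $\pi=S/_{\mathbf v}P$.

Call $\vec u$ *canonical* for $d_i$ if $\vec u=\bar{\vec u}$ and $\Gamma_0\vdash\vec u:\Delta_i[\pi^s]$. For such $\vec u$, and with $\vec b'$ the coercion of $\vec b$ along $\Delta_i$ over $(\pi,\vec u)$, put

$$G_\pi(a).d_i(\vec u,\vec b)=C\big([\![U_i]\!](\pi,(\bar t,a),(\vec u,\vec b')),\ d_i(\pi^s,\bar t,\vec u)\big)\big(a.d_i(\vec u,\vec b')\big).$$

Everywhere else $G_\pi(a)$ is $\top$.

These clauses use only continuous operations, joins, and the tests "fits at $\mathbf v$" and "refutes", which are Scott-open. So they define a monotone map on the complete lattice of triples $(I,{\uparrow},C)$ of continuous functions. We take a fixed point.

Since $F$ is continuous and inflationary, $C(S,t)$ is inflationary and idempotent, and its fixed points are those of $F$. It depends on $t$ only through $\bar t$. It is the identity if $S$ fits no extensional pattern.

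For $t=o(\mathbf q)$ with $t[\kappa^s]$ well typed, write $\mathrm{nd}(t,\kappa)=[o,N(\mathbf q\cdot\kappa)]$.

**Lemma 4.1 (Rigid constructors).** *If $c$ is rigid and $\Gamma_0\vdash\rho^s:\Xi_c$, then $I_c(\rho)=B_c(N\rho)$.*

Consequently, if $t[\kappa^s]$ is well typed and headed by a rigid constructor, then $[\![t]\!]\kappa$ has the same single head and the same argument components as $\mathrm{nd}(t,\kappa)$. Moreover, $\mathrm{nd}(t,\kappa)|_q=[\![t|_q]\!]\kappa$ whenever the non-root position $q$ is reached through non-binding arguments and, below the root, through rigid constructors.

*Proof.* By induction on the position of $c$ in the theory. For sort symbols this is the definition. Otherwise $K_c$ has the nodes of the pattern of $c$. These are rigid by (T2) and declared before $c$. By the induction hypothesis, $[\![K_c]\!](N\rho)$ has at each of these nodes a single head, carrying the symbol of that node. Each extensional pattern clashes with the pattern of $c$, and so is not fitted, as one sees at a topmost clash. Hence the closure is the identity. ∎

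### 4.2 Soundness of the model

Write $\rho\approx\rho':\Gamma$ if $\Gamma_0\vdash\rho^s\equiv\rho'^s:\Gamma$ and the following holds. For each entry $x\{\Delta\}:T$, each input $(\vec u,\vec a)$ for $\Delta$ over $\rho$, and each $\vec u'\equiv\vec u$,

$$\rho_x(\vec u,\vec a)=\rho'_x(\vec u',\vec a),\quad\text{and this value is fixed by }C\big([\![T]\!](\rho,\vec u,\vec a),\ \rho^s_x[\vec u]\big).$$

Call $\rho$ *good* if $\rho\approx\rho$. We define when a judgment is *true*.

- $\Gamma\vdash t:K$ is true if, for all $\rho\approx\rho':\Gamma$, we have $[\![t]\!]\rho=[\![t]\!]\rho'$ and, unless $K=\mathsf{sort}$, this value is fixed by $C([\![K]\!]\rho,t[\rho^s])$.
- $\Gamma\vdash s\equiv t:K$ is true if $[\![s]\!]\rho=[\![t]\!]\rho$ for all good $\rho$.
- The empty context is true. The context $\Gamma,x\{\Delta\}:T$ is true if $\Gamma.\Delta$ and $\Gamma.\Delta\vdash T:\mathsf{sort}$ are true.

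We say that a judgment *holds* if it is derivable and true, and its context is true.

**Lemma 4.2 (Environments).** *Let $\Gamma$ hold and let $\rho\approx\rho':\Gamma$.*

1. *If $\Gamma.\Delta$ holds and $\vec u\equiv\vec u':\Delta[\rho^s]$, then the coercions over $(\rho,\vec u)$ and $(\rho',\vec u')$ agree. For any result $\vec b$ of this coercion, $(\rho,\vec u,\vec b)\approx(\rho',\vec u',\vec b)$.*
2. *The relation $\approx$ on $\Gamma$ is symmetric and transitive.*
3. *If $\Gamma=\Xi_o$, then $N\rho=N\rho'$ and $\rho\approx N\rho$.*
4. *If $\Gamma\vdash\mathbf v:\Xi$ holds, then $\mathbf v\cdot\rho\approx\mathbf v\cdot\rho'$. If $\Gamma\vdash\mathbf v\equiv\mathbf w:\Xi$ also holds, then $\mathbf v\cdot\rho\approx\mathbf w\cdot\rho$.*

*Proof.* (1) By induction along $\Delta$. The two environments built so far are related, so the next sort has the same value in both. The two closures then agree, and the new value is fixed by idempotence.

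(2) By (1) and the truth of the sorts of $\Gamma$, the inputs and closures in the definition of $\approx$ do not change when $\rho,\vec u$ are replaced by $\rho',\vec u'$.

(3) Let $\nu=N\rho$ and $\nu'=N\rho'$. They have the same syntactic part. Suppose that, before entry $i$, they agree and $\rho\approx\nu$. Then $\nu_i$ and $\nu'_i$ apply $\rho_i$ and $\rho'_i$ to the same pair $(\bar{\vec u},\vec b)$. This pair is an input over $\nu$, hence over $\rho$ by (1). So $\nu_i=\nu'_i$. If $(\vec u,\vec a)$ is an input over $\rho$ and $\vec u'\equiv\vec u$, then coercion leaves $\vec a$ unchanged by (1). So $\nu_i(\vec u',\vec a)=\rho_i(\bar{\vec u},\vec a)=\rho_i(\vec u,\vec a)$.

(4) By equation (1), an input $(\vec u,\vec a)$ for $\Delta_i$ over $\mathbf v\cdot\rho$ is an input for $\Delta_i[\mathbf v]$ over $\rho$. Thus $(\rho,\vec u,\vec a)\approx(\rho',\vec u',\vec a)$ for all $\vec u'\equiv\vec u$, and the truth of the typing of $v_i$ gives the first claim. For the second, $[\![v_i]\!](\rho,\vec u,\vec a)=[\![v_i]\!](\rho,\vec u',\vec a)=[\![w_i]\!](\rho,\vec u',\vec a)$. ∎

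Say that a prefix of the theory is *sound* if all judgments derivable in it hold.

**Lemma 4.3 (Fitting).** *Let $P$ be a pattern of the theory over $\Theta$, well typed in a sound prefix. Let $\rho$ be good for $\Theta$, and let $a=\mathrm{nd}(P,\rho)$. Then $a$ fits $P$ at $\mathbf v$ if and only if $\mathbf v\equiv\rho^s:\Theta$, and in that case $\rho\approx a/_{\mathbf v}P$. Moreover $a$ does not refute $P$, and fits no pattern that clashes with $P$. For a sort pattern, the same is true of $a=[\![P]\!]\rho$.*

*Proof.* By Lemma 4.1, the element at a node $o(\mathbf q)$ has the single head $o\langle\mathbf q[\rho^s]\rangle$ and the argument components $N(\mathbf q\cdot\rho)$. This gives the claims on refutation and clashes. It also shows that $a$ fits at a well-typed $\mathbf v$ exactly when $\mathbf q[\mathbf v]\equiv\mathbf q[\rho^s]$ at every node. By Lemma 3.2 and functionality, this means $\mathbf v\equiv\rho^s$.

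Let $x\{\Delta\}:T$ be bound under $o(\mathbf q)$. The corresponding value of $\mathbf q\cdot\rho$ is $\rho_x$, and $\mathbf q\cdot\rho\approx N(\mathbf q\cdot\rho)$ by Lemma 4.2(3,4). The inputs for this argument are the inputs for $\Delta$ over $\rho$, because the conversions $\Delta'[\mathbf q]\equiv\Delta$ hold. So the value read at $x$ is related to $\rho_x$ as required. ∎

The next lemma is what makes closures compatible with computation.

**Lemma 4.4 (Projections).** *Let $d(\Phi;z:P;\Delta):U$ be a projection whose rule is well typed in a sound prefix. Let $\kappa=(\pi,(t,a),(\vec u,\vec b))$ be good for $\Xi_d$, and put $E=C([\![U]\!]\kappa,d(\kappa^s))$. Then*

$$I_d(\kappa)=E\big(a.d(\bar{\vec u},\vec b)\big).$$

*If moreover $a=C([\![P]\!]\pi,t)(a_0)$, then $I_d(\kappa)=E\big(a_0.d(\bar{\vec u},\vec b)\big)$.*

*Proof.* The first equation follows from $\kappa\approx N\kappa$, the truth of $U$, and the fact that $N$ keeps values of arity zero.

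For the second, let $r=E(a_0.d(\bar{\vec u},\vec b))$ and $a_m=F^m(a_0)$, so that $a=\bigsqcup_m a_m$. We show $a_m.d(\bar{\vec u},\vec b)\sqsubseteq r$ by induction on $m$. This is clear for $m=0$.

By Lemma 4.3 and (T1), $[\![P]\!]\pi$ fits no extensional pattern other than $P$, and each $\pi'$ read from it satisfies $\pi\approx\pi'$. So $\bar{\vec u}$ is canonical, coercion fixes $\vec b$, and $\kappa\approx(\pi',(\bar t,a),(\bar{\vec u},\vec b))$. Using $a_m\sqsubseteq a$, monotonicity and the truth of $U$, we get

$$G_{\pi'}(a_m).d(\bar{\vec u},\vec b)\ \sqsubseteq\ E\big(a_m.d(\bar{\vec u},\vec b)\big)\ \sqsubseteq\ E(r)=r .$$

This completes the induction. Hence $a_0.d(\bar{\vec u},\vec b)\sqsubseteq a.d(\bar{\vec u},\vec b)\sqsubseteq r$, and we apply $E$. ∎

**Proposition 4.5 (Soundness of the model).** *Every derivable judgment holds.*

*Proof.* The model is that of the whole theory. We show that each prefix is sound, by induction on its length, with an inner induction on derivations. By the outer hypothesis, the judgments of Section 3.2 hold for every entry in use, as do their consequences by Proposition 3.1. The cases of contexts, Conv, reflexivity, symmetry and transitivity are immediate from the definitions and Lemma 4.2(2).

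*Case Var.* By the induction hypothesis and equation (1), $(\vec u[\rho^s],[\![\vec u]\!]\rho)$ is an input for $\Delta$ over $\rho$, and $[\![\vec u]\!]\rho=[\![\vec u]\!]\rho'$. Also $\vec u[\rho^s]\equiv\vec u[\rho'^s]$. We conclude by the definition of $\approx$. The congruence rule is treated in the same way.

*Case Op.* By Lemma 4.2(3,4), $\nu=N(\mathbf v\cdot\rho)=N(\mathbf v\cdot\rho')$, so the two values agree. The value lies in the image of $C([\![K_o]\!]\nu,o(\nu^s))$. This map equals $C([\![K_o[\mathbf v]]\!]\rho,o(\mathbf v)[\rho^s])$, since $\mathbf v\cdot\rho\approx\nu$ and $K_o$ is true. For the congruence rule, use $\mathbf v\cdot\rho\approx\mathbf w\cdot\rho$.

*Case Rew.* By equation (1) and Lemma 4.2(4), it suffices to show $[\![L]\!]\kappa=[\![R]\!]\kappa$ for $\kappa$ good for $\Theta$. Write $L=d(\mathbf q)$ and $E=C([\![K_d[\mathbf q]]\!]\kappa,L[\kappa^s])$. The typing of $R$ holds and $L[\kappa^s]\equiv R[\kappa^s]$, so $E$ fixes $[\![R]\!]\kappa$.

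- For a rewrite rule, let $\nu=N(\mathbf q\cdot\kappa)$. By Lemma 4.3 and (T1), $[d,\nu]$ fits $L$, does not refute $L$, and fits no other rule. Each environment read from it is related to $\kappa$, and so contributes $[\![R]\!]\kappa$. Thus $B_d(\nu)=[\![R]\!]\kappa$, and $[\![L]\!]\kappa=E([\![R]\!]\kappa)=[\![R]\!]\kappa$.
- For a projection rule, write $\kappa=(\kappa_c,\vec u,\vec b)$ and $\nu=N\kappa_c$. The value of $c(\mathsf{id})$ is $C([\![K_c]\!]\nu,c(\nu^s))(B_c(\nu))$, and $[\![K_c]\!]\nu=[\![P[\mathbf p]]\!]\kappa$. Lemma 4.4 with $a_0=B_c(\nu)$ gives $[\![L]\!]\kappa=E([\![R]\!](\nu,\bar{\vec u},\vec b))$. Since $\kappa\approx(\nu,\bar{\vec u},\vec b)$, this is $E([\![R]\!]\kappa)=[\![R]\!]\kappa$.

*Case Ext.* Let $\rho$ be good, $\pi=\mathbf p\cdot\rho$ and $a=[\![s]\!]\rho$. By Lemma 4.3, $[\![P]\!]\pi$ fits $P$ at $\pi^s$, giving an environment $\pi'\approx\pi$. As $a$ is fixed by $C([\![P]\!]\pi,s[\rho^s])$, we have $a\sqsupseteq G_{\pi'}(a)$. So $a$ is $\top$ except in the components $a.d_i(\vec u,-)$ with $\vec u$ canonical.

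For such $\vec u$ and any $\vec b$, with coercion $\vec b'\sqsupseteq\vec b$,

$$a.d_i(\vec u,\vec b)\ \sqsupseteq\ G_{\pi'}(a).d_i(\vec u,\vec b)\ \sqsupseteq\ a.d_i(\vec u,\vec b')\ \sqsupseteq\ a.d_i(\vec u,\vec b).$$

All these terms are therefore equal. By the first equation of Lemma 4.4 and the truth of $U_i$, the second term is $[\![d_i(\mathbf p,s,\vec x)]\!](\rho,\vec u,\vec b')$.

The same description applies to $[\![t]\!]\rho$, with the same $\vec b'$ because $\Delta_i$ does not mention $z$. The environment $(\rho,\vec u,\vec b')$ is good, so the equational premises show that $[\![s]\!]\rho$ and $[\![t]\!]\rho$ agree in every component. ∎

### 4.3 Inversion

A classifier is *extensional* if it is convertible to $P[\mathbf p]$, for an extensional pattern $P$ and a well-typed $\mathbf p$.

**Theorem 4.6 (Definitional inversion).** *Let $\Gamma_0\vdash s\equiv t:K$, with $s$ and $t$ head-normal.*

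1. *If $s=c(\mathbf v)$ with $c$ rigid, then $t=c(\mathbf w)$ with $\Gamma_0\vdash\mathbf v\equiv\mathbf w:\Xi_c$.*
2. *If $K$ is not extensional, then $\mathrm{sp}(s)=\mathrm{sp}(t)$.*

*Proof.* Define $\rho_0$ from left to right by $\rho_0^s=\mathsf{id}$ and $(\rho_0)_x=C([\![T]\!]\rho_0,x)({\uparrow}x)$, for $x:T$ in $\Gamma_0$. It is good. We omit it from the notation.

For a well-typed head-normal $w$, let $a_w=B_c(N(\mathbf v\cdot\rho_0))$ if $w=c(\mathbf v)$, and $a_w={\uparrow}\mathrm{sp}(w)$ otherwise. In both cases $a_w$ has the single head $\mathrm{sp}(w)$. If $w$ is a sort then $[\![w]\!]=a_w$. We claim that if $w$ has sort $T$, then

$$[\![w]\!]=C([\![T]\!],w)(a_w).\tag{2}$$

In particular $\mathrm{sp}(w)$ is always a head of $[\![w]\!]$. The choice of $T$ is irrelevant, by Propositions 3.1 and 4.5. We prove the claim by induction on $w$.

- For variables and constructors it is the definition.
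- Let $w=d(\mathbf p,w',\vec u)$ with $d$ a projection. No rule applies, so $a_{w'}.d(\bar{\vec u},\vec b)={\uparrow}\mathrm{sp}(w)$ for every $\vec b$. The claim follows from the induction hypothesis and Lemma 4.4 with $a_0=a_{w'}$.
- Let $w=d(\mathbf v)$ with $d$ another destructor, and let $L$ be a rule for $d$. Take the node $c(\mathbf q)$ of $L$, at position $q$, given by head-normality. By Lemma 4.1, $\mathrm{nd}(w,\rho_0)|_q=[\![w|_q]\!]$. By the induction hypothesis this element has the head $\mathrm{sp}(w|_q)$, which is not of the form $c\langle\dots\rangle$. So $L$ is refuted.

  Suppose $L$ were also fitted, at $\mathbf v'$. The element at the parent of $q$ has a single head, so there the arguments of $w$ and of $L[\mathbf v']$ would be convertible. Hence $w|_q\equiv c(\mathbf q[\mathbf v'])$. By Proposition 4.5 and Lemma 4.1, the only head of $[\![w|_q]\!]$ would be $c\langle\mathbf q[\mathbf v']\rangle$, a contradiction.

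  So all rules are refuted and none is fitted. Thus $B_d(N(\mathbf v\cdot\rho_0))={\uparrow}d\langle\mathbf v\rangle$, as required.

Now $[\![s]\!]=[\![t]\!]$ by Proposition 4.5. In case (1), the only head of this element is $c\langle\mathbf v\rangle$, and $\mathrm{sp}(t)$ is a head of it. This proves (1), and also (2) for $K=\mathsf{sort}$.

Otherwise $K=c(\mathbf w)$ for a sort symbol $c$, and $[\![K]\!]$ has the single head $c\langle\mathbf w\rangle$. If $[\![K]\!]$ fitted an extensional pattern $P$ at $\mathbf p$, the condition at the root would give $K\equiv P[\mathbf p]$. So for non-extensional $K$ the closure in equation (2) is the identity. Then $a_s=a_t$, and the spines agree. ∎

From now on $\Gamma$ is a well-formed first-order context.

**Corollary 4.7 (Injectivity of patterns).** *Let $P$ be a sort pattern of the theory over $\Theta$. Suppose $\Gamma\vdash\mathbf v:\Theta$ and $\Gamma\vdash T\equiv P[\mathbf v]$. If $T$ is normal, or if $T$ matches $P$, then $T$ matches $P$ with some $\mathbf v'\equiv\mathbf v$.*

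*Proof.* Go down the nodes of $P$. At each one, the subterm of $T$ is head-normal and convertible to that of $P[\mathbf v]$. By Theorem 4.6(1) it has the same symbol and convertible arguments. Conclude by Lemma 3.2. ∎

**Corollary 4.8 (Subject reduction).** *In a valid theory, $\Gamma\vdash t:K$ and $t\longrightarrow t'$ imply $\Gamma\vdash t\equiv t':K$.*

*Proof.* By induction on the position of the step. Steps inside an argument follow from Proposition 3.1 and congruence. For a rewrite rule at the root, tightness gives $\Gamma\vdash\mathbf v:\Theta$ and $t\equiv L[\mathbf v]\equiv R[\mathbf v]$.

For a projection rule, $t=d(\mathbf p',c(\mathbf v),\vec u)$. Inversion of typing gives $\mathbf v:\Xi_c$ and $P[\mathbf p']\equiv K_c[\mathbf v]\equiv P[\mathbf p[\mathbf v]]$. By Corollary 4.7, $\mathbf p'\equiv\mathbf p[\mathbf v]$. Hence $(\mathbf v,\vec u):\Theta$ and $t\equiv L[\mathbf v,\vec u]\equiv R[\mathbf v,\vec u]$. ∎

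## 5 Bidirectional type system

A theory is *normalizing* if every well-typed term over a first-order context rewrites to a normal form. A normal form $t{\downarrow}$ can then be computed by breadth-first search, or by any strategy if rewriting is strongly normalizing. We put $\mathsf{sort}{\downarrow}=\mathsf{sort}$.

### 5.1 Matching modulo conversion

For a sort pattern $P$ of the theory over $\Theta$, write $\Gamma\vdash P\prec T\leadsto\mathbf v$ if $\Gamma\vdash\mathbf v:\Theta$ and $\Gamma\vdash T\equiv P[\mathbf v]$.

**Proposition 5.1.** *Any two solutions $\mathbf v$ are convertible. In a valid normalizing theory, and for a well-formed sort $T$, a solution exists if and only if $T{\downarrow}$ matches $P$, and then the match is a solution.*

*Proof.* Uniqueness is Corollary 4.7. We have $T\equiv T{\downarrow}$ by Corollary 4.8. So a match is a solution by tightness, and a solution gives a match by Corollary 4.7. ∎

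### 5.2 Checking conversion

The algorithm has the usual two phases [4, 11]. The call $\mathsf{conv}(s,t,K)$ assumes $\Gamma\vdash s:K$ and $\Gamma\vdash t:K$, and first normalizes its three arguments.

- If $K$ matches the pattern of a rule $(\Phi;P;\vec d\,)$ with $\mathbf p$, it calls $\mathsf{conv}(d_i(\mathbf p,s,\vec x),\,d_i(\mathbf p,t,\vec x),\,U_i[\mathbf p,s,\vec x])$ for $i=1,\dots,n$, with $\vec x$ fresh.
- Otherwise it calls $\mathsf{cmp}(s,t)$.

The function $\mathsf{cmp}$ compares spines.

- On $x$ and $x$ it succeeds.
- On $o(\mathbf v)$ and $o(\mathbf w)$, with $o$ not a projection, it calls $\mathsf{conv}(v_i,w_i,T_i[\mathbf v])$ for the entries of $\Xi_o$ in order.
- On $d(\mathbf p,s',\vec u)$ and $d(\mathbf p',t',\vec u')$, with $d$ a projection, it calls $\mathsf{cmp}(s',t')$, and then $\mathsf{conv}(u_j,u'_j,T_j[\mathbf p,\vec u])$ for the entries of $\Delta$ in order.
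- In all other cases it fails.

A sequence of calls stops at its first failure, and succeeds if there is none.

**Termination.** Normalization alone does not make this terminate. Take a sort $S$ with one projection $d$ of result sort $S$, and no computation rules. Comparing $x$ with $y$ then leads to $d(x)$ and $d(y)$, and so on. We therefore follow the calls along their left argument.

A *goal* is a pair $(s:K)$ with $s$ and $K$ normal. The *components* of a normal term are the following goals, where ${\downarrow}$ ranges over all normal forms:

- a variable has none;
- $o(\mathbf v)$, with $o$ not a projection, has the goals $(v_i:T_i[\mathbf v]{\downarrow})$;
- $d(\mathbf p,s',\vec u)$, with $d$ a projection, has those of $s'$ and the goals $(u_j:T_j[\mathbf p,\vec u]{\downarrow})$.

If $K$ matches an extensional pattern with $\mathbf p$, the *children* of $(s:K)$ are the goals $(d_i(\mathbf p,s,\vec x){\downarrow}:U_i[\mathbf p,s,\vec x]{\downarrow})$. Otherwise they are the components of $s$. A goal is *finite* if no infinite chain of children starts from it. A theory is *η-normalizing* if it is normalizing and all well-typed goals are finite. This is the generic form of the deep normalization of [13].

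A theory is *record-like* if it passes two syntactic tests.

- **(R1)** Each projection rule returns a field: $R=y\{\vec x\}$ for an entry $y$ of $\Xi_c$.
- **(R2)** For each rule $(\Phi;P;\vec d\,)$, each $U_i$ and each sort in $\Delta_i$ is a term $V$ of the grammar
$$V::=c(\vec y.V,\dots,\vec y.V)\mid w\{n,\dots,n\}\mid n,\qquad n::=y\mid d_j(\mathsf{id},z,\vec y).$$
Here $w$ is an entry of $\Phi$, and $y$ is a variable of $\Delta_i$ or a bound variable. Outside the subterms $n$, each $w$ occurs at most once in $V$, and $V$ has fewer occurrences of constructors than $P$ has nodes.

A theory without projections is trivially record-like.

**Proposition 5.2.** *A normalizing record-like theory is η-normalizing.*

*Proof.* Call a term *neutral* if it is normal and not headed by a constructor. Substituting neutral terms for first-order variables preserves normality, since redexes are recognized by constructors. It also preserves the measure defined by $\|c(\mathbf v)\|=1+\sum_i\|v_i\|$ and $\|t\|=0$ for other terms.

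Suppose a normal $K$ matches $P$ with $\mathbf p$. Then $\|K\|$ is at least the number of nodes of $P$ plus $\sum_w\|p_w\|$. If $s$ is neutral, so is each $d_j(\mathbf p,s,\vec y)$. Hence, by (R2), each $V[\mathbf p,s,\vec x]$ is normal and has measure less than $\|K\|$.

*Step 1: if $s$ is neutral and its components are finite, then every goal $(s:K)$ is finite.* We use induction on $\|K\|$. If $K$ matches no extensional pattern, the children are the components. Otherwise each child is a neutral term $d_i(\mathbf p,s,\vec x)$ at a sort of smaller measure. Its components are those of $s$, together with the variables $x_j$ at sorts of smaller measure. The latter are finite by the induction hypothesis, as variables have no components. A second use of the induction hypothesis shows that the child is finite.

*Step 2: every goal $(s:K)$ is finite.* We use induction on the size of $s$. The components of $s$ are finite, because their terms are proper subterms of $s$. This settles the case where $s$ is neutral, by Step 1, and the case where $K$ matches no extensional pattern.

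There remains $s=c(\mathbf v)$ with $K$ matching an extensional pattern. If $(d_i,c)$ has a rule, then by (R1) the only normal form of $d_i(\mathbf p,s,\vec x)$ is a renaming of the body of an argument in $\mathbf v$, and the induction hypothesis applies. Otherwise $d_i(\mathbf p,s,\vec x)$ is neutral. Its components are those of $s$ and some variables, all finite, so Step 1 applies. ∎

**Theorem 5.3 (Decidability of conversion).** *In a valid theory, whenever $\mathsf{conv}(s,t,K)$ terminates, it succeeds if and only if $\Gamma\vdash s\equiv t:K$. If the theory is also η-normalizing, it always terminates.*

*Proof.* We argue by induction on the run. We show at the same time that all calls meet their typing assumptions, and that for well-typed normal terms:

- if $\mathsf{cmp}(s,t)$ succeeds, then $s\equiv t$;
- if it fails, then $\mathrm{sp}(s)\ne\mathrm{sp}(t)$.

Normalizing the arguments changes nothing, by Corollary 4.8.

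Suppose $K$ matches an extensional pattern $P$ with $\mathbf p$. By tightness, $\mathbf p:\Phi$ and $K\equiv P[\mathbf p]$. Once the first $i-1$ calls have succeeded, (V2) shows that the $i$-th is well typed. If all succeed, Ext gives $s\equiv t$. If one fails, then $s\not\equiv t$, since $s\equiv t$ implies every premise of Ext by congruence.

Suppose $K$ matches no extensional pattern. Then it is not extensional, by Corollary 4.7. So $s\equiv t$ implies $\mathrm{sp}(s)=\mathrm{sp}(t)$, by Theorem 4.6(2), and the answer of $\mathsf{cmp}$ is correct.

For $\mathsf{cmp}$ on $o(\mathbf v)$ and $o(\mathbf w)$, each call is well typed by functionality and context conversion, once the earlier calls have succeeded. Success gives $\mathbf v\equiv\mathbf w$, and failure gives $\langle\mathbf v\rangle\ne\langle\mathbf w\rangle$.

For a projection, failure of $\mathsf{cmp}(s',t')$ means that the spines differ. Success gives $s'\equiv t'$, hence $P[\mathbf p]\equiv P[\mathbf p']$ by uniqueness of sorts, hence $\mathbf p\equiv\mathbf p'$ by Corollary 4.7. The remaining arguments are treated as before, and congruence concludes. In the cases where $\mathsf{cmp}$ fails at once, the spines visibly differ.

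For termination, a call on the goal $(s:K)$ makes finitely many further calls to $\mathsf{conv}$, directly or through $\mathsf{cmp}$. After normalization, each of them is on a child of $(s:K)$. ∎

### 5.3 Bidirectional syntax and typing rules

The surface syntax is that of [8]. It has checkable terms $e$ and inferable terms $f$, and omits the arguments in $\Phi$:

$$e::=c(\mathbf e)\mid\underline f\qquad\qquad f::=x\mid d(f,\mathbf e)\mid e::e' .$$

Let $\ulcorner e\urcorner$ be $e$ without embeddings and ascriptions. Let $|t|$ be the core term $t$ without its omitted arguments.

The judgments $\Gamma\vdash e\Leftarrow K\leadsto t$ and $\Gamma\vdash f\Rightarrow T\leadsto t$ output a core term $t$. We write $\Gamma\mid\mathbf p\vdash\mathbf e\Leftarrow\Psi\leadsto\mathbf w$ for the premises

$$\Gamma.\Delta_j[\mathbf p,\mathbf w_{<j}]\vdash e_j\Leftarrow T_j[\mathbf p,\mathbf w_{<j}]\leadsto w_j,$$

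one for each entry of $\Psi$, in order. With the notation of Section 2.2, the rules are:

$$
\frac{\Gamma\mid\varepsilon\vdash\mathbf e\Leftarrow\Xi_c\leadsto\mathbf w}{\Gamma\vdash c(\mathbf e)\Leftarrow\mathsf{sort}\leadsto c(\mathbf w)}\,\text{Sort}
\qquad
\frac{\Gamma\vdash f\Rightarrow T\leadsto t\quad\Gamma\vdash T\equiv U}{\Gamma\vdash\underline f\Leftarrow U\leadsto t}\,\text{Switch}
$$

$$
\frac{\Gamma\vdash P\prec T\leadsto\mathbf p,\mathbf j\quad\Gamma\mid\mathbf p\vdash\mathbf e\Leftarrow\Psi\leadsto\mathbf w\quad\Gamma\vdash T\equiv K_c[\mathbf p,\mathbf w]}{\Gamma\vdash c(\mathbf e)\Leftarrow T\leadsto c(\mathbf p,\mathbf w)}\,\text{Cons}
$$

$$
\frac{x:T\in\Gamma}{\Gamma\vdash x\Rightarrow T\leadsto x}\,\text{Hyp}
\qquad
\frac{\Gamma\vdash e'\Leftarrow\mathsf{sort}\leadsto T\quad\Gamma\vdash e\Leftarrow T\leadsto t}{\Gamma\vdash e::e'\Rightarrow T\leadsto t}\,\text{Annot}
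$$

$$
\frac{\Gamma\vdash f\Rightarrow T\leadsto t\quad\Gamma\vdash P\prec T\leadsto\mathbf p\quad\Gamma\mid\mathbf p,t\vdash\mathbf e\Leftarrow\Psi\leadsto\mathbf w}{\Gamma\vdash d(f,\mathbf e)\Rightarrow U[\mathbf p,t,\mathbf w]\leadsto d(\mathbf p,t,\mathbf w)}\,\text{Dest}
$$

**Convention 5.4.** The input context is well formed, and an input classifier is either $\mathsf{sort}$ or a well-formed sort.

### 5.4 Correctness of bidirectional typing

**Theorem 5.5 (Soundness).** *If $\Gamma\vdash e\Leftarrow K\leadsto t$, then $\Gamma\vdash t:K$ and $|t|=\ulcorner e\urcorner$. The same holds for inference.*

*Proof.* By induction on the derivation, checking that the premises respect Convention 5.4.

Consider first an argument list, with $\mathbf p$ well typed. If $\mathbf p,\mathbf w_{<j}$ is well typed, then substitution shows that the context and sort of the $j$-th premise are well formed. The induction hypothesis then types $w_j$.

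In Cons, matching types $\mathbf p$. So $(\mathbf p,\mathbf w):\Xi_c$, and we apply Op and Conv. In Dest, the induction hypothesis gives $t:T$, and matching gives $\mathbf p:\Phi$ and $T\equiv P[\mathbf p]$. So $(\mathbf p,t,\mathbf w):\Xi_d$, and we apply Op. The other cases, and the equation on erasures, are immediate. ∎

**Lemma 5.6 (Stability and coherence).**

1. *Let $\Gamma\equiv\Gamma'$ and $K\equiv K'$. If $\Gamma\vdash e\Leftarrow K\leadsto t$, then $\Gamma'\vdash e\Leftarrow K'\leadsto t$. If $\Gamma\vdash f\Rightarrow T\leadsto t$, then $\Gamma'\vdash f\Rightarrow T'\leadsto t$ for some $T'\equiv T$.*
2. *Two outputs for the same inputs are convertible.*

*Proof.* (1) By induction on the derivation, keeping the same solutions of matching. The matching and conversion premises are invariant under conversion of contexts and sorts.

(2) By induction on the surface term. In Dest, the two elaborations of $f$ are convertible, and hence so are their sorts. In Cons and Dest, the two solutions of matching are then convertible by Proposition 5.1.

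Go through the remaining arguments from left to right. If the earlier outputs are convertible, then by functionality the next argument is checked in convertible contexts against convertible sorts. By (1) we may take these to be equal, and the induction hypothesis applies. Congruence concludes. Sort and Annot are treated in the same way, and Hyp and Switch are immediate. ∎

**Theorem 5.7 (Annotability).** *If $\Gamma\vdash t:K$, then $\Gamma\vdash e\Leftarrow K\leadsto t$ for some $e$ with $\ulcorner e\urcorner=|t|$. Ascriptions are needed only around constructors in principal position. In particular, if $e_0$ has no ascriptions and $\ulcorner e_0\urcorner=|t|$, then $e=e_0$ will do.*

*Proof.* We use induction on the derivation. When $K\ne\mathsf{sort}$, we also construct an inferable $f$ with $\Gamma\vdash f\Rightarrow T\leadsto t$ and $T\equiv K$.

- *Var.* Take $f=x$ and $e=\underline x$.
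- *Conv.* Use Lemma 5.6(1).
- *Op, for a sort symbol.* Apply Sort to the checkable terms given by the induction hypothesis.
- *Op, for $t=c(\mathbf p,\mathbf w)$.* The list $\mathbf p,\mathbf i[\mathbf p,\mathbf w]$ is well typed by substitution, so it solves $P\prec K_c[\mathbf p,\mathbf w]$. The induction hypothesis for $\mathbf w$ gives $\mathbf e$, and Cons applies to $e=c(\mathbf e)$. The induction hypothesis for the second premise of Op gives $e'$ elaborating to $K_c[\mathbf p,\mathbf w]$. Take $f=e::e'$.
- *Op, for $t=d(\mathbf p,t_0,\mathbf w)$.* The induction hypothesis gives $f_0$ elaborating to $t_0$, with a sort $T\equiv P[\mathbf p]$. So $\mathbf p$ solves $P\prec T$. With $\mathbf e$ given by the induction hypothesis for $\mathbf w$, take $f=d(f_0,\mathbf e)$ and $e=\underline f$.

Inferable terms are used only for principal arguments, and only constructors receive ascriptions. For the last claim, $\ulcorner e_0\urcorner$ has no constructor in principal position, so $e$ has no ascriptions. A checkable term without ascriptions is determined by its erasure. ∎

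### 5.5 Decidability of bidirectional typing

**Theorem 5.8 (Decidability).** *Let $\mathbb T$ be valid and η-normalizing; for instance, let it be valid, normalizing and record-like. Then one can decide whether $\Gamma\vdash e\Leftarrow K\leadsto t$ for some $t$, and whether $\Gamma\vdash f\Rightarrow T\leadsto t$ for some $T$ and $t$. When outputs exist, they can be computed.*

*Proof.* By induction on the surface term. At most one rule applies, and we run its premises from left to right. By Theorem 5.5, the inputs of each premise are well formed once the earlier premises have succeeded. Elaboration premises are decided by the induction hypothesis, matching by Proposition 5.1, and conversions by Theorem 5.3. If all succeed, we have a derivation.

Conversely, suppose a derivation exists. We show, premise by premise, that the run succeeds with outputs convertible to those of the derivation. If this is so for the earlier premises, then the inputs of the next one are convertible to those in the derivation. That premise is therefore derivable, by Lemma 5.6(1) or because matching and conversion are invariant under conversion. Its computed output is convertible to the one in the derivation, by Lemma 5.6(2) or Proposition 5.1. ∎

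## 6 More bidirectional type theories

Suppose a pattern has no forced arguments, and each of its variables is declared with exactly the context and sort of its position. Then it is tight, by Proposition 3.1(4). This covers all patterns below except those discussed explicitly.

**Functions, pairs and the unit type.** Extend $\mathbb T_\Pi$ with $\Sigma$, pairs, projections and their two projection rules, and with a type $\mathbf 1$ and a constructor $\star$. Add

$$(A,B;\ \mathsf{Tm}(\Sigma(A,B));\ \mathsf{fst},\mathsf{snd})\qquad\qquad(\cdot\,;\ \mathsf{Tm}(\mathbf 1);\ ).$$

Condition (V2) is non-trivial only for $\mathsf{snd}$, where it is functionality of $B$. The sorts to be tested in (R2) are $\mathsf{Tm}(A)$, $\mathsf{Tm}(B\{x\})$ and $\mathsf{Tm}(B\{\mathsf{fst}(A,B,z)\})$. Each has one constructor, against two nodes in the pattern. So the theory is valid and record-like.

**Strict propositions.** Add a type $\mathsf{Prop}$, a sort $\mathsf{Prf}(P:\mathsf{Tm}(\mathsf{Prop}))$ and the rule $(P;\mathsf{Prf}(P);\ )$. Any constructors of proofs may be added, as may eliminators from proofs into types, provided no rewrite rule inspects a proof. A type $\mathsf{Box}(P)$ with a single projection into $\mathsf{Prf}(P)$ is also record-like.

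**Indexed inductive types.** For the identity type, the rewrite rule is

$$\mathsf J(A,a,\lfloor a\rfloor,\mathsf{refl}(\lfloor A\rfloor,\lfloor a\rfloor),P,p)\longmapsto p .$$

Suppose $\mathsf J(A,a,b,\mathsf{refl}(A',a'),P,p)$ is well typed. Then $\mathsf{Tm}(\mathsf{Eq}(A,a,b))\equiv\mathsf{Tm}(\mathsf{Eq}(A',a',a'))$. Theorem 4.6 gives $A\equiv A'$ and $a\equiv a'\equiv b$, from which tightness follows by conversion and congruence. The rules for vectors are checked in the same way.

**Large elimination and non-normalizing theories.** A Tarski universe has a destructor $\mathsf{El}$ and rewrite rules such as $\mathsf{El}(\pi(a,b))\longmapsto\Pi(\mathsf{El}(a),x.\mathsf{El}(b\{x\}))$. Its codes are rigid, because $\mathsf{Tm}(\mathsf U)$ clashes with the extensional patterns above. We may add a code for $\mathsf U$ itself, and general recursion $\mathsf{fix}(A,f)\longmapsto f\{\mathsf{fix}(A,f)\}$. Inversion, subject reduction, soundness and annotability all still apply.

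**Coquand-style universes.** With sorts $\mathsf{Ty}(l)$ and $\mathsf{Tm}(l,A)$, the framework of [8] expresses $\mathsf{El}(\mathsf c(A))\equiv A$ but not $\mathsf c(\mathsf{El}(a))\equiv a$. We obtain both by making the first a projection rule and adding

$$(l;\ \mathsf{Tm}(\mathsf S(l),\mathsf U(\lfloor l\rfloor));\ \mathsf{El}).$$

The pattern is tight, since $\mathsf U(l'):\mathsf{Ty}(\mathsf S(l))$ forces $l'\equiv l$ by Theorem 4.6. The result sort $\mathsf{Ty}(l)$ of $\mathsf{El}$ passes (R2).

## 7 Related work

The schematic rules, the surface syntax, the shape of the bidirectional rules and the extra premise of Op come from Felicissimo [8]. Besides adding extensionality, our setting differs from his in four respects.

- Our core terms are annotated, and rewrite rules must be given with a typing.
- Our patterns have no constructors under binders.
- We assume normalization of annotated terms, although weak normalization is enough.
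- We show that rewriting solves matching problems only for normalizing theories. For the others, matching is specified by conversion and has unique solutions.

Bauer and Petković Komel [4] give a generic two-phase algorithm with user-declared extensionality rules, and prove it sound. Theorem 5.3 adds completeness and termination, for a narrower class of rules. Lennon-Bertrand [13] showed, for a fixed theory, how the correctness of such algorithms reduces to injectivity properties and deep normalization. Section 5.2 follows that plan, with the injectivity properties proved generically. Slattery and Sterling [16] build elaborators that handle η, taking injectivity and decidability of equality from the metatheory of the core language. Our results provide these properties for a class of core languages.

The work closest to Section 4 is that of Carneiro, Coquand, Frabetti Mathieu, Lennon-Bertrand, Melliès and Weirich [5], which builds on Coquand and Huber [7]. They were the first to prove injectivity of type formers for type-in-type with η, and they treat a list of extensions that includes unit η and proof irrelevance. They use finitary projections and a logical relation. Their proof is mechanized, works in a weak metatheory, and also shows that types reduce to the expected head; ours has none of these features. Theorem 4.6, on the other hand, is uniform in the theory and covers neutral terms, which is what completeness of conversion checking needs. Confluence methods reach a limited form of η [9], or surjective pairing on strongly normalizing terms [14].

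The ingredients of our model are known. Interpreting types as closure operators is due to Scott [15], and was applied to dependent types in [3]. Pairing syntax with semantic data is proof-relevant gluing [6]. The elements ${\uparrow}h$ resemble reflection in domain-theoretic normalization by evaluation [1]. Here the conversion classes are stored inside the values, which removes the need for an adequacy theorem.

## 8 Conclusion and future work

We have proved soundness, annotability and decidability of bidirectional typing for a general class of theories with η-laws and definitional proof irrelevance. The proof rests on an inversion theorem that holds for every well-typed theory of the class.

Several extensions remain open. Condition (T2) forbids matching on a proof, so it excludes an eliminator of strict equality that computes on reflexivity; that case calls for conditional rules. Rewriting between sorts, as needed for Russell universes, is not covered. It would also be useful to derive decidability from normalization of erased terms alone. The algorithms have not been implemented.

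## References

1. A. Abel, K. Aehlig, P. Dybjer. Normalization by evaluation for Martin-Löf type theory with one universe. MFPS 2007.
2. A. Abel, J. Öhman, A. Vezzosi. Decidability of conversion for type theory in type theory. POPL 2018.
3. H. Barendregt, A. Rezus. Semantics for classical AUTOMATH and related systems. *Information and Control* 59, 1983.
4. A. Bauer, A. Petković Komel. An extensible equality checking algorithm for dependent type theories. *LMCS* 18(1), 2022.
5. M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès, S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
6. T. Coquand. Canonicity and normalization for dependent type theory. *TCS* 777, 2019.
7. T. Coquand, S. Huber. An adequacy theorem for dependent type theory. *Theory of Computing Systems* 63, 2019.
8. T. Felicissimo. Generic bidirectional typing for dependent type theories. arXiv:2307.08523.
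9. T. Felicissimo, T. Winterhalter. Confluence techniques for dependent type theory with typed conversion. Draft, 2026, as reported in [5].
10. H. Goguen, C. McBride, J. McKinna. Eliminating dependent pattern matching. In *Algebra, Meaning, and Computation*, 2006.
11. R. Harper, F. Pfenning. On equivalence and canonical forms in the LF type theory. *ACM TOCL* 6(1), 2005.
12. P. G. Haselwarter, A. Bauer. Finitary type theories with and without contexts. *Journal of Automated Reasoning* 67, 2023.
13. M. Lennon-Bertrand. What does it take to certify a conversion checker? FSCD 2025.
14. Y. Liu, S. Weirich. Algorithmic conversion with surjective pairing: a syntactic and untyped approach. POPL 2026.
15. D. Scott. Data types as lattices. *SIAM Journal on Computing* 5(3), 1976.
16. A. Slattery, J. Sterling. Bidirectional elaborators à la carte. arXiv:2607.09564, 2026.
17. M. Smyth, G. Plotkin. The category-theoretic solution of recursive domain equations. *SIAM Journal on Computing* 11(4), 1982.
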